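\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Pf}{\mathcal P_f}
\newcommand{\Pm}{\mathcal P_m}
\title{Optimal Doubly Robust Estimation with Partial Interference and Groups of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Under partial interference, an individual's outcome may depend on the treatment of everyone in the same group. With $k$ groups, existing doubly robust (DR) estimators converge at rate $k^{-1/2}$ when either a propensity score model or an outcome model is correct, provided their weights have bounded variance. These weights typically grow exponentially with group size, and the rate is then lost even when both models are correct. In this paper a DR estimator of effects on bounded outcomes is proposed which needs no bound on the group sizes or the weights. It converges at rate $k^{-1/2}$ whenever the outcome model is correct. Among all estimators with this property, its worst-case error under the propensity score model is smallest up to a constant factor. If the outcome model makes outcomes conditionally independent and individual treatment probabilities are bounded away from 0 and 1, this error has the unrestricted minimax order for the direct and overall effects, so that double robustness is free. If the model specifies only means, the effective number of groups falls by a logarithmic factor. Whenever the resulting loss is unbounded, the estimator attains the exact optimal constant.
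\end{abstract}

\section{Introduction}

The treatment of one individual can change the outcomes of others, as when vaccinating part of a village protects the rest. Such interference is often assumed to be confined to known groups, which is called partial interference (Sobel, 2006). Hudgens and Halloran (2008) defined direct, indirect, total and overall effects for this setting, and Tchetgen Tchetgen and VanderWeele (2012) gave inverse probability weighted estimators for observational studies. Liu et al.\ (2019) constructed doubly robust (DR) estimators. Their main result is that, under regularity conditions, these are asymptotically normal at rate $k^{-1/2}$ if either the propensity score model or the outcome model is correct, where $k$ is the number of groups.

Park and Kang (2022) showed that the residual bias correction estimator of Liu et al.\ is locally efficient. They and Lee et al.\ (2025) also allowed data-adaptive working models. Both papers bound the group size and keep the probability of each treatment vector away from zero. That probability is exponentially small in the group size, and in the usual treatment models the variance of the weights is exponentially large. The efficiency bound then diverges, although the regression estimator still converges at rate $k^{-1/2}$ if its model is correct. Smaller weights are available if the form of the interference is restricted (Qu et al., 2021; Zhang and Imai, 2023).

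Large weights have been studied extensively in settings without interference. They can rule out the parametric rate (Khan and Tamer, 2010) and degrade DR estimators (Yang et al., 2026). Truncation is a standard remedy (Ionides, 2008), and minimax rates for a known propensity score were obtained by Wang et al.\ (2017) and Ma et al.\ (2022). Those rates concern an unrestricted outcome model. Double robustness also calls for good performance under the working outcome model, which makes it an adaptation problem of the kind studied by Bickel (1984), Lepski (1990), Brown and Low (1996), Tsybakov (1998), Cai and Low (2005) and Armstrong et al.\ (2025). The use of a preliminary test, and the change of measure behind the lower bound below, come from that literature.

In this paper the result of Liu et al.\ is extended, for bounded outcomes, to arbitrary group sizes and weights. The best error that can be achieved under the propensity score model, without giving up the rate $k^{-1/2}$ under the outcome model, is determined and attained. Section 2 gives the notation, and Section 3 reviews the existing estimators. Section 4 presents the new estimator, the lower bounds and the main result, Proposition 3. Section 5 applies them to the mixed effects logistic model, and Section 6 discusses limitations. Proofs are in the Appendix.

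\section{Notation, Assumptions and Estimands}

Let $O_i=(X_i,A_i,Y_i)$, $i=1,\ldots,k$, be independent and identically distributed, with $k\ge2$. Here $X_i$ contains the covariates of group $i$ and its size $N_i$, $A_i\in\{0,1\}^{N_i}$ is the treatment vector, and $Y_i\in[0,1]^{N_i}$ is the outcome vector. The distribution may change with $k$, and $N_i$ need not be bounded. The subscript $i$ is omitted for a generic group. Assume partial interference, causal consistency and conditional exchangeability. Write $f(a|x)=\Pr(A=a|X=x)$ and $m(a,x)=E\{Y(a)|X=x\}$, so that $E(Y|A,X)=m(A,X)$.

For $0<\alpha<1$ let $\pi(a;\alpha)=\prod_j\alpha^{a_j}(1-\alpha)^{1-a_j}$, and let $a_{(-j)}$ be $a$ without its $j$th entry. Define
\[
\mu_{t\alpha}=E\Big\{\frac1N\sum_j\sum_{a:\,a_j=t}\pi(a_{(-j)};\alpha)m_j(a,X)\Big\},\quad
\mu_\alpha=E\Big\{\frac1N\sum_j\sum_a\pi(a;\alpha)m_j(a,X)\Big\}.
\]
The estimand $\tau$ is the direct effect $\mu_{1\alpha}-\mu_{0\alpha}$, the indirect effect $\mu_{0\alpha_1}-\mu_{0\alpha_0}$, the total effect $\mu_{1\alpha_1}-\mu_{0\alpha_0}$ or the overall effect $\mu_{\alpha_1}-\mu_{\alpha_0}$. In each case $|\tau|\le1$ and
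\[
\tau=E\sum_a c(a)^Tm(a,X)
\]
for known vectors $c(a)$. Write $c(a)=q(a)u(a)$, where $q(a)=\sum_j|c_j(a)|$ and $\sum_j|u_j(a)|=1$. Then $\sum_aq(a)\le2$. For the direct effect, $c_j(a)=N^{-1}(2a_j-1)\pi(a_{(-j)};\alpha)$ and $\sum_aq(a)=2$.

The \emph{propensity score model} is a family of positive probabilities $f(a|x;\gamma)$. The \emph{outcome model} has two parts. The first is a family of means $m(a,x;\beta)\in[\epsilon,1-\epsilon]^N$, with $\epsilon>0$ fixed. The second is a partition of each group into blocks, determined by $X$, such that outcomes in different blocks are independent given $(A,X)$. Dependence within blocks is arbitrary. One block per group gives the model of Liu et al., which specifies only means. Blocks of size one give conditionally independent outcomes, as in their simulations.

Let $\hat\beta$ and $\hat\gamma$ be estimators, with $\hat\gamma$ computed from treatments and covariates only. Let $\beta^*$ be the true value if the outcome model is correct. Otherwise it may be any nonrandom value, usually the limit of $\hat\beta$. The estimators enter the theory only through
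\[
\delta_m=\sup_{a,x,j}|m_j(a,x;\hat\beta)-m_j(a,x;\beta^*)|,\qquad
\delta_f=\min\Big\{1,\ \max_{i,a}\Big|\log\frac{f(a|X_i;\hat\gamma)}{f(a|X_i)}\Big|\Big\}.
\]
The quantity $\delta_f$ is used only when the propensity score model is correct. The $L^p$ norm is denoted by $\|\cdot\|_p$. Constants $C$ may change between lines. They depend only on $\epsilon$, the policies, and the constants $K$ and $K'$ named in the assumptions. The notation $\asymp$ means equality up to such constants.

\section{Regression and Bias Correction Estimators}

Let $\hat W_i=q(A_i)/f(A_i|X_i;\hat\gamma)$ and $\hat R_i=u(A_i)^T\{Y_i-m(A_i,X_i;\hat\beta)\}$. The regression and residual bias correction estimators of Liu et al.\ are
\[
\hat\tau^{reg}=\frac1k\sum_i\sum_ac(a)^Tm(a,X_i;\hat\beta),\qquad
\hat\tau^{BC}=\hat\tau^{reg}+\frac1k\sum_i\hat W_i\hat R_i .
\]
Let $W=q(A)/f(A|X)$ and $R=u(A)^T\{Y-m(A,X;\beta^*)\}$, so that $EW\le2$ and $|R|\le1$. If the outcome model is correct, then
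\begin{equation}\label{reg}
\|\hat\tau^{reg}-\tau\|_2\le2k^{-1/2}+2\|\delta_m\|_2
\end{equation}
whatever the group sizes. In contrast, even with the true $f$ and $m$ plugged in, $\hat\tau^{BC}$ has variance at least $k^{-1}E\{W^2\operatorname{var}(R|A,X)\}$.

To describe what the propensity score model can achieve alone, suppose $EW>0$. For real $k'>0$ let $\rho_{k'}$ be the unique positive solution of
\begin{equation}\label{rho}
\rho_{k'}=E\min\{W,\ W^2/(k'\rho_{k'})\},
\end{equation}
and put $\rho=\rho_k$. It will be seen that $\rho$ is the minimax rate when outcomes are unrestricted. This is a form of the rate in Wang et al.\ (2017) and Ma et al.\ (2022). Since $k\rho^2\ge E\{W^21(W\le k\rho)\}\ge(EW-\rho)^2$,
\[
EW/(1+k^{1/2})\le\rho\le(EW^2/k)^{1/2}.
\]

\section{Doubly Robust Estimators}

\subsection{Regression estimation with selective bias correction}

The proposed estimator applies the bias correction only when it is too large to be noise under the outcome model. The noise is measured by the least favorable outcome distribution which that model allows. Given $(a,x)$, draw an independent uniform variable $U_J$ for each block $J$. For $j\in J$, with $m_j=m_j(a,x;\beta)$, set
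\[
Y_j^\circ=1(U_J\le m_j)\ \text{ if }u_j(a)\ge0,\qquad Y_j^\circ=1(U_J>1-m_j)\ \text{ otherwise}.
\]
Define $\psi_\beta(z;a,x)=\log E\exp[z\,u(a)^T\{Y^\circ-m(a,x;\beta)\}]$. This can be computed by sorting the means within each block.

Let $\hat w_1,\ldots,\hat w_k$ be the weights $\hat W_i$ with the largest one replaced by the second largest. Put
\[
\hat B=\frac1k\sum_i\hat w_i\hat R_i,\qquad \bar w=\frac1k\sum_i\hat w_i,\qquad
\hat V=\frac1k\sum_i\hat w_i^2,\qquad \hat s=(\hat V/k)^{1/2}.
\]
The analyst chooses one number $v\ge1$, the variance inflation to be tolerated when the outcome model is correct. When $\hat V>v$, let $\ell=\log(\hat V/v)+\{\log(\hat V/v)\}^{1/2}$ and
\[
\hat r_\pm=\inf_{\lambda>0}\frac{\ell+\sum_i\psi_{\hat\beta}(\pm\lambda\hat w_i;A_i,X_i)}{k\lambda}.
\]
The correction is applied if either
\[
\text{(i) }\hat V\le v,\qquad\text{or}\qquad
\text{(ii) }\hat V>v,\ \ \bar w\le4\ \text{ and }\ \hat B\notin[-\hat r_--\hat s,\ \hat r_++\hat s].
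\]
The estimator $\hat\tau$ equals $\hat\tau^{reg}+\hat B$, truncated to $[-2,2]$, if the correction is applied. It equals $\hat\tau^{reg}$ otherwise.

Its error under the propensity score model is governed by $L=\log(e+k\rho^2/v)$ and
\begin{equation}\label{Delta}
\Delta_\beta(t)=\max_\pm\ \inf_{\lambda>0}\frac{t/k+E\psi_\beta(\pm\lambda W;A,X)}{\lambda}.
\end{equation}

\begin{proposition}
The following hold for every $k\ge2$, $v\ge1$ and distribution of group sizes.

(a) If the outcome model is correct, then for any true propensity score, positive or not,
\[
\|\hat\tau-\hat\tau^{reg}\|_2\le Cv^{1/2}(k^{-1/2}+\|\delta_m\|_4).
\]
If also $\delta_m=O_p(k^{-1/2})$ and $\hat V/v\to\infty$ in probability, then $\Pr(\hat\tau=\hat\tau^{reg})\to1$. This last conclusion remains true without the block assumption, provided the mean model is correct and $\operatorname{var}(R|A,X)\to0$ uniformly.

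(b) If the propensity score model is correct, then for any outcome distribution,
\[
\|\hat\tau-\tau\|_2\le\Delta_{\beta^*}(L)+C(\rho+k^{-1/2}+\|\delta_m\|_2+\|\delta_f\|_2).
\]
\end{proposition}

In the setting of Liu et al., $\hat V=O_p(1)$ and $\max_i\hat W_i=o_p(k^{1/2})$. If $v$ exceeds the limit of $\hat V$, or tends to infinity, then case (i) occurs with probability tending to one and $\hat\tau=\hat\tau^{BC}+o_p(k^{-1/2})$. Their Proposition 1 therefore also holds for $\hat\tau$. When instead $\hat V/v$ diverges and the outcome model is correct, $\hat\tau$ inherits the normal limit and the variance of the regression estimator.

\subsection{Lower bounds}

Fix a distribution of $(X,A)$ at which the propensity score model is correct. Let $\Pf$ be the set of all laws of $O$ with this marginal. Let $P_\beta\in\Pf$ be the law with $Y=Y^\circ$, at which both models are correct. Put $\Delta=\sup_\beta\Delta_\beta(L)$. The estimators in the next result may use knowledge of the distribution of $(X,A)$.

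\begin{proposition}
(a) Every estimator $\tilde\tau$ satisfies $\sup_{\Pf}\|\tilde\tau-\tau\|_2\ge\rho/11$.

(b) For all $K',\eta>0$ there is $M=M(K',\eta)$ with the following property. If $\Delta\ge M\rho$, then every estimator with mean squared error at most $K'v/k$ at each $P_\beta$ satisfies $\sup_{\Pf}\|\tilde\tau-\tau\|_2\ge(1-\eta)\Delta$.
\end{proposition}

\subsection{The price of double robustness}

Let $\Pm$ be any set of laws, containing the $P_\beta$, at which the outcome model is correct. Assume
\begin{equation}\label{S}
\|\delta_m\|_4\le Kk^{-1/2}\ \text{ on }\Pf\cup\Pm,\qquad
\|\delta_f\|_2\le K\rho\ \text{ and }\ EW\ge1/K\ \text{ on }\Pf .
\end{equation}
The first condition is the usual parametric rate for the outcome fit. The second is checked in Section 5, and the third holds with $EW=2$ for the direct effect. For a sufficiently large constant $K'$, define
\[
\mathcal R=\inf\Big\{\sup_{\Pf}\|\tilde\tau-\tau\|_2:\ \sup_{\Pm}E(\tilde\tau-\tau)^2\le K'v/k\Big\}.
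\]
With $v$ fixed, $\mathcal R$ is the smallest error under the propensity score model that is compatible with the parametric rate under the outcome model.

\begin{proposition}
Assume \eqref{S}. Then $\hat\tau$ satisfies the constraint defining $\mathcal R$, and
\[
\sup_{\Pf}\|\hat\tau-\tau\|_2\asymp\mathcal R\asymp\rho+\Delta .
\]
If $\Delta/\rho\to\infty$, then both $\sup_{\Pf}\|\hat\tau-\tau\|_2$ and $\mathcal R$ equal $\{1+o(1)\}\Delta$. Moreover:

(a) Let $\tau$ be the direct or overall effect. If the blocks have at most $K$ members and $f(a|x)\ge e^{-KN}$, then $\mathcal R\asymp\rho$.

(b) If each group has $n$ blocks, each with $\sum_{j\in J}|u_j(a)|\le K/n$, then $\mathcal R\asymp\rho_{k\min(1,\,n/L)}$. In particular, $\mathcal R\asymp\rho_{k/L}$ when the outcome model specifies only means.

(c) If there is one block per group, $L\to\infty$ and $L^{1/2}EW^3=o\{k^{1/2}(EW^2)^{3/2}\}$, then
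\[
\rho^2\sim\frac{EW^2}k,\qquad
\mathcal R^2\sim\frac{2L}k\sup_\beta E\{W^2\psi_\beta''(0;A,X)\}.
\]
\end{proposition}

Part (a) says that double robustness is free: one estimator has the parametric rate under the outcome model and the unrestricted minimax rate under the propensity score model. The condition on $f$ holds whenever each individual's treatment probability, given $X$ and the other treatments, is bounded away from 0 and 1. Informally, protecting the regression estimator multiplies the squared threshold by $L$, the logarithm of the variance of the weights, which is at most of order $N$. Averaging over independent members divides it by $N$, and the two factors cancel.

Parts (b) and (c) show that the same statement is false for a model of the means alone. For example, let $v=1$ and suppose $\Pr(W>t)\asymp t^{-\zeta}$ for large $t$, with $1<\zeta<2$. Then $\rho$ has order $k^{-(1-1/\zeta)}$, whereas $\mathcal R$ has order $(\log k/k)^{1-1/\zeta}$.

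\subsection{Confidence intervals}

Intervals cannot adapt in the same way. Let $\hat\rho$ solve
\[
\hat\rho=\frac1k\sum_i\sum_aq(a)\min\Big\{1,\ \frac{q(a)}{k\hat\rho f(a|X_i;\hat\gamma)}\Big\}.
\]

\begin{proposition}
(a) An interval with coverage at least $0.95$ throughout $\Pf$ has length at least $\Delta_\beta(1)/2$ with probability at least $0.4$ under $P_\beta$. With one block per group, $\Delta_\beta(1)\asymp\rho$.

(b) Suppose the propensity score model is correct, $k\rho^2\to\infty$ and $\delta_f+\delta_m=o_p(\rho)$. Then $\hat\rho/\rho\to1$ in probability, and $\hat\tau^{reg}+\hat B\pm23\hat\rho$ has asymptotic coverage at least $0.95$.
\end{proposition}

The convex hull of this conservative interval and a 95\% interval based on the outcome model is thus asymptotically valid if either model is correct. For a model of the means, its length when both models are correct has the smallest possible order, $\rho$.

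\section{Application to the Mixed Effects Logistic Model}

Consider the treatment model used by Perez-Heydrich et al.\ (2014) and Liu et al. Given $X$ and a random intercept $b\sim N(0,\sigma^2)$, the treatments are independent with
\[
p_b(1|X_j)=1-p_b(0|X_j)=\operatorname{expit}(X_j^T\gamma_1+b).
\]
Let $\gamma=(\gamma_1,\sigma)$ range over a compact convex set with $\sigma>0$. Suppose all groups have size $N=N_k$. Suppose the individual covariates $X_j$ are independent draws from a fixed bounded distribution, and $X_j^T\gamma_1$ is not constant. Let $\tau$ be the direct effect at $\alpha$. In this section constants may also depend on the model.

Let $E_\alpha$ denote expectation when treatments are assigned independently with probability $\alpha$. Define
\[
D_b=\log\frac{\pi(A_j;\alpha)}{p_b(A_j|X_j)},\qquad
\Lambda(\theta,b)=\log E_\alpha e^{\theta D_b},\qquad \kappa=\min_bE_\alpha D_b>0 .
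\]

\begin{proposition}
Suppose this model is correct and $\|\hat\gamma-\gamma\|_2=O(k^{-1/2})$.

(a) For every sequence $N_k$, $f(a|x)\ge e^{-CN}$ and $\|\delta_f\|_2\le C\rho$.

(b) If $N/\log k\to\xi\in(0,1/\kappa)$, then $\hat V\to\infty$ in probability, and
\[
EW^2=k^{\xi\min_b\Lambda(1,b)+o(1)},\qquad \rho=k^{-h+o(1)},\qquad
h=\max_{0\le\theta\le1,\ b}\frac{\theta-\xi\Lambda(\theta,b)}{1+\theta}\in(0,1/2).
\]

(c) If $\liminf N/\log k>1/\kappa$, then $\rho$ is bounded away from zero.
\end{proposition}

Take $v=1$, binary outcomes that the outcome model treats as conditionally independent, and an outcome fit satisfying \eqref{S}. Suppose both models are correct. Since $\operatorname{var}(R|A,X)\ge\epsilon(1-\epsilon)/N$, in case (b) the variance of $\hat\tau^{BC}$ exceeds $k^{-1}$ by a power of $k$, even with known nuisance functions. The mean squared error of $\hat\tau$ is $O(k^{-1})$, and this holds for every $N_k$. If only the treatment model is correct, $\hat\tau$ has the minimax rate $\rho$ for every $N_k$. In case (c), no estimator is uniformly consistent under the treatment model alone.

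If the outcome model specifies only means and $\xi$ is small, Proposition 3(c) applies, because $EW^3\le k^{\xi\Lambda(2,0)+o(1)}$ by \eqref{Wb} below. Double robustness then costs a factor of order $\log k$ in worst-case mean squared error.

\section{Discussion}

For bounded outcomes, the results determine how far double robustness extends under partial interference when neither the group size nor the form of the interference is restricted. The parametric rate can always be kept under the outcome model. Whether this costs anything under the propensity score model depends on how much independence the outcome model asserts within groups.

Several limitations remain. The exact constant is obtained only when the price is unbounded. When double robustness is free, only the order of $\mathcal R$ is determined. Once the variance of the weights diverges, no normal limit is claimed under the propensity score model alone. Like other estimators based on a preliminary test, $\hat\tau$ is then not regular at laws where both models hold, and Proposition 4(a) shows that the short interval from the outcome model is not doubly robust. Unbounded outcomes, restricted forms of interference and numerical performance have not been studied here.

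\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Armstrong, T. B., Kline, P. and Sun, L. (2025). Adapting to misspecification. \emph{Econometrica}. arXiv:2305.14265.

Bickel, P. J. (1984). Parametric robustness: small biases can be worthwhile. \emph{Ann. Statist.} 12, 864--879.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.} 24, 2524--2535.

Cai, T. T. and Low, M. G. (2005). On adaptive estimation of linear functionals. \emph{Ann. Statist.} 33, 2311--2343.

Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{J. Amer. Statist. Assoc.} 103, 832--842.

Ionides, E. L. (2008). Truncated importance sampling. \emph{J. Comput. Graph. Statist.} 17, 295--311.

Kaas, R., Dhaene, J. and Goovaerts, M. J. (2000). Upper and lower bounds for sums of random variables. \emph{Insurance Math. Econom.} 27, 151--168.

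Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.

Lee, C., Zeng, D. and Hudgens, M. G. (2025). Efficient nonparametric estimation of stochastic policy effects with clustered interference. \emph{J. Amer. Statist. Assoc.} arXiv:2212.10959.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

Liu, L., Hudgens, M. G., Saul, B., Clemens, J. D., Ali, M. and Emch, M. E. (2019). Doubly robust estimation in observational studies with partial interference. \emph{Stat} 8, e214. arXiv:1806.07422.

Ma, C., Zhu, B., Jiao, J. and Wainwright, M. J. (2022). Minimax off-policy evaluation for multi-armed bandits. \emph{IEEE Trans. Inform. Theory} 68, 5314--5339.

Park, C. and Kang, H. (2022). Efficient semiparametric estimation of network treatment effects under partial interference. \emph{Biometrika} 109, 1015--1031.

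Perez-Heydrich, C., Hudgens, M. G., Halloran, M. E., Clemens, J. D., Ali, M. and Emch, M. E. (2014). Assessing effects of cholera vaccination in the presence of interference. \emph{Biometrics} 70, 731--741.

Qu, Z., Xiong, R., Liu, J. and Imbens, G. (2021). Semiparametric estimation of treatment effects in observational studies with heterogeneous partial interference. arXiv:2107.12420.

Sobel, M. E. (2006). What do randomized studies of housing mobility demonstrate? \emph{J. Amer. Statist. Assoc.} 101, 1398--1407.

Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2012). On causal inference in the presence of interference. \emph{Stat. Methods Med. Res.} 21, 55--75.

Tsybakov, A. B. (1998). Pointwise and sup-norm sharp adaptive estimation of functions on the Sobolev classes. \emph{Ann. Statist.} 26, 2420--2469.

Wang, Y.-X., Agarwal, A. and Dud\'ik, M. (2017). Optimal and adaptive off-policy evaluation in contextual bandits. \emph{Proc. 34th Int. Conf. Machine Learning}.

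Yang, C., Thomas, L. E. and Li, F. (2026). Demystify doubly-robust estimation: the role of overlap. arXiv:2602.01648.

Zhang, Y. and Imai, K. (2023). Individualized policy evaluation and learning under clustered network interference. arXiv:2311.02467.
\par}

\section*{Appendix}

The arguments $(a,x)$ of $\psi$ are suppressed. Write $u_J=\sum_{j\in J}|u_j|$.

\subsection*{Two lemmas}

\begin{lemma}
(i) $\psi_\beta$ is convex, $\psi_\beta(0)=\psi_\beta'(0)=0$, $|\psi_\beta'|\le1$ and $\psi_\beta(z)\le z^2\sum_Ju_J^2/8\le z^2/8$.

(ii) If the outcome model is correct, $E(e^{zR}|A,X)\le\exp\psi_{\beta^*}(z)$ for all real $z$.

(iii) $|\psi_{\hat\beta}(z)-\psi_{\beta^*}(z)|\le2|z|\delta_m/\epsilon$.
\end{lemma}

\noindent\emph{Proof.} The block sum $S_J=\sum_{j\in J}u_jY_j^\circ$ lies in an interval of length $u_J$, and it takes each endpoint with probability at least $\epsilon$. Part (i) follows from Hoeffding's lemma and the basic properties of cumulant generating functions.

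For (ii), replace the $Y_j$ by conditionally independent Bernoulli variables with means $Y_j$. By Jensen's inequality this can only increase $E(e^{zR}|A,X)$. Among all couplings of given marginals, the comonotone coupling maximizes the expectation of every convex function of the sum (Kaas et al., 2000). Within a block the $u_jY_j^\circ$ are comonotone, being nonincreasing functions of $U_J$. Multiplying over blocks gives (ii).

For (iii), construct $S_J$ and $S_J'$ from the two mean vectors and the same $U_J$, so that $E|S_J-S_J'|\le u_J\delta_m$. Let $t$ be the endpoint that maximizes $zt$. Then $Ee^{z(S_J-t)}$ and $Ee^{z(S_J'-t)}$ are both at least $\epsilon$, and they differ by at most $|z|u_J\delta_m$. Their logarithms differ by at most $|z|u_J\delta_m/\epsilon$, and centering adds at most $|z|u_J\delta_m$. Now sum over blocks. $\square$

\begin{lemma}
Let $w_1,\ldots,w_k$ be the true weights $W_i$ with the largest replaced by the second largest. For any function $g$ of $O$ with $|g|\le1$,
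\[
\Big\|\frac1k\sum_iw_ig(O_i)-E\{Wg(O)\}\Big\|_2\le5\rho,\qquad
\Big\|\frac1k\Big(\sum_iw_i^2\Big)^{1/2}\Big\|_2\le4\rho .
\]
\end{lemma}

\noindent\emph{Proof.} Put $t=k\rho$. By \eqref{rho},
\begin{equation}\label{trunc}
E\{W1(W>t)\}\le\rho,\qquad E\{\min(W,t)^2\}\le k\rho^2 .
\end{equation}
Order the weights as $W_{(1)}\ge W_{(2)}\ge\cdots$, and let $S=\sum_{j\ge2}W_{(j)}1(W_{(j)}>t)$. Using $W_{(j)}^2\le W_{(1)}W_{(j)}$ for the diagonal terms gives
\[
S^2\le\sum_{i\ne l}W_iW_l1(W_i>t,\,W_l>t).
\]
Hence $ES^2\le t^2$, by independence and \eqref{trunc}. Also $\sum_i|w_i-\min(W_i,t)|\le t+2S$, so this sum has $L^2$ norm at most $3k\rho$. By \eqref{trunc}, $k^{-1}\sum_i\min(W_i,t)g(O_i)$ has bias at most $\rho$ and variance at most $\rho^2$. Similarly $k^{-1}\{\sum_i\min(W_i,t)^2\}^{1/2}$ has $L^2$ norm at most $\rho$. The triangle inequality gives both claims. $\square$

\subsection*{Proof of Proposition 1}

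(a) Let $\mathcal A$ be the $\sigma$-field generated by all treatments and covariates. The weights $\hat w_i$ are $\mathcal A$-measurable. Put $B=k^{-1}\sum_i\hat w_iR_i$, so that $|\hat B-B|\le\bar w\delta_m$. By Lemma 1, given $\mathcal A$ the variable $B$ is centered and sub-Gaussian with variance proxy $\hat s^2/4$. In particular $E(B^2|\mathcal A)\le\hat s^2$ and $E(B^4|\mathcal A)\le\hat s^4$.

In case (i), $\hat s^2\le v/k$ and $\bar w\le v^{1/2}$. The contribution of this case to $\|\hat\tau-\hat\tau^{reg}\|_2$ is therefore at most $v^{1/2}(k^{-1/2}+\|\delta_m\|_2)$.

Now suppose $\hat V>v$. Let $r_\pm(t)$ be defined as $\hat r_\pm$, with $\beta^*$ in place of $\hat\beta$ and $t$ in place of $\ell$. Lemma 1(ii) and the Chernoff bound give $\Pr\{\pm B>r_\pm(t)|\mathcal A\}\le e^{-t}$. Each $r_\pm$ is concave and nonnegative, hence subadditive, and $r_\pm(t)\le\hat s(t/2)^{1/2}$ by Lemma 1(i). Thus, for $t\ge0$,
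\[
\Pr\{\pm B-r_\pm(\ell)>\hat s(t/2)^{1/2}\,|\,\mathcal A\}\le e^{-\ell-t}.
\]
Integrating over $t$ gives $E[\{\pm B-r_\pm(\ell)\}_+^2|\mathcal A]\le e^{-\ell}\hat s^2/2$. Consequently
\begin{equation}\label{tail}
E[B^21\{\pm B>r_\pm(\ell)\}|\mathcal A]\le(\ell+1)e^{-\ell}\hat s^2
=\frac vk(\ell+1)e^{-\{\log(\hat V/v)\}^{1/2}}\le\frac{Cv}k .
\end{equation}
In case (ii), $\bar w\le4$, so Lemma 1(iii) gives $|\hat B-B|+|\hat r_\pm-r_\pm(\ell)|\le C_1\delta_m$ with $C_1=4+8/\epsilon$. Hence either $B\notin[-r_-(\ell),r_+(\ell)]$ or $C_1\delta_m>\hat s$. It follows that in case (ii)
\[
|\hat B|\le4\delta_m+|B|\,1\{B\notin[-r_-(\ell),r_+(\ell)]\}+C_1\delta_m|B|/\hat s .
\]
The risk bound follows from \eqref{tail} and the Cauchy--Schwarz inequality.

If $\hat V/v\to\infty$, then case (i) has vanishing probability, $\ell\to\infty$ and $\delta_m/\hat s\to0$ in probability. So case (ii) also has vanishing probability. Without the block assumption, note that $\hat r_\pm\ge0$, so case (ii) implies $|B|>\hat s/2$ or $4\delta_m>\hat s/2$. By Chebyshev's inequality the first event has probability at most $4\sup\operatorname{var}(R|A,X)$, which tends to zero.

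(b) Call a random variable \emph{small} if its $L^2$ norm is at most $C(\rho+k^{-1/2}+\|\delta_m\|_2+\|\delta_f\|_2)$. On $\{\delta_f=1\}$ the error is at most $3\delta_f$, which is small. All variables below are restricted to $\{\delta_f<1\}$. Replacing the largest weight is a monotone and homogeneous operation, so on this event $|\hat w_i-w_i|\le2\delta_fw_i$. By Lemma 2 with $g=1$, the following variables are small:
\[
d=\frac1k\sum_i|\hat w_i-w_i|,\qquad \bar w-EW,\qquad \bar w\delta_m,\qquad \hat s .
\]
Since $f>0$, $\tau=E\sum_ac(a)^Tm(a,X;\beta^*)+E(WR)$. Therefore
\begin{equation}\label{cap}
\Big|\hat\tau^{reg}+\hat B-\tau\Big|\le\Big|\frac1k\sum_iw_iR_i-E(WR)\Big|+d+(2+\bar w)\delta_m+|Z|,
\end{equation}
where $Z$ is the centered sample mean of $\sum_ac(a)^Tm(a,X_i;\beta^*)$ and $\|Z\|_2\le2k^{-1/2}$. By Lemma 2, the right side is small.

This bounds the error when the correction is applied. If it is withheld and $\bar w>4$, the error is at most $2\le\bar w-EW$, which is small. In the remaining case $|\hat B|\le\hat s+\max(\hat r_+,\hat r_-)$. It thus suffices to show that $\{\hat r_\pm-\Delta_{\beta^*}(L)\}_+$ is small on $\{\hat V>v\}$. The two signs are treated alike, so consider $\hat r_+$.

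Taking $\lambda=L^{1/2}/(k\rho)$ in \eqref{Delta}, and using $\psi_\beta(z)\le\min(|z|,z^2)$, gives
\begin{equation}\label{sqrtL}
\Delta_\beta(L)\le2L^{1/2}\rho .
\end{equation}
Fix a nonrandom $\lambda$ with $\{L/k+E\psi_{\beta^*}(\lambda W)\}/\lambda\le\Delta_{\beta^*}(L)+\rho$. By \eqref{sqrtL}, $1/(k\lambda)\le3\rho L^{-1/2}$. Let $g=\psi_{\beta^*}(\lambda W)/(\lambda W)\in[0,1]$, with $g=0$ when $W=0$. Convexity gives $\psi_{\beta^*}(\lambda w_i)\le\lambda w_ig(O_i)$. By Lemma 1,
\[
\hat r_+\le\frac{\ell-L}{k\lambda}+\Big\{\frac L{k\lambda}+\frac1k\sum_iw_ig(O_i)\Big\}+d+\frac{2\bar w\delta_m}\epsilon .
\]
By Lemma 2, the term in braces is at most $\Delta_{\beta^*}(L)$ plus a small variable. Finally put $y=\hat s/\rho$. Then $\log(\hat V/v)\le L+2y$, so $\ell\le L+2L^{1/2}+3y$. Hence $(\ell-L)/(k\lambda)\le6\rho+9\hat s$, which is small. $\square$

\subsection*{Proof of Proposition 2}

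(a) Let $g=\min\{1,W/(k\rho)\}$. Then $E(Wg)=\rho$ and $Eg^2\le1/k$. Given $(A,X)$, let $U$ be Bernoulli with mean $1/2\pm g/4$. Set $Y_j=U$ if $u_j\ge0$ and $Y_j=1-U$ otherwise. The two resulting values of $\tau$ differ by $E(Wg)/2=\rho/2$. The Kullback--Leibler divergence between the two samples is at most $kEg^2\le1$. By Pinsker's inequality, their total variation distance is at most $2^{-1/2}$. Under one of the two laws, any estimator therefore errs by at least $\rho/4$ with probability at least $(1-2^{-1/2})/2$. This gives the bound $\rho/11$.

(b) Choose $\beta$ with $\Delta_\beta(L)\ge\Delta-\rho$. Suppose the plus sign attains the maximum in \eqref{Delta}; the other case is symmetric. Let $R$ be the residual at $\beta$, and put
\[
W'=\min(W,k\rho),\qquad \phi(\lambda)=E\psi_\beta(\lambda W'),\qquad D=\Delta-2\rho .
\]
By Lemma 1(i) and \eqref{trunc}, for every $\lambda>0$,
\begin{equation}\label{dual}
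D\le\frac{L/k+\phi(\lambda)}\lambda\le\frac L{k\lambda}+\phi'(\lambda).
\end{equation}
Fix $0<\omega<1/2$. The function $\phi'$ is continuous, vanishes at zero, and has limit at least $D$. So there is a $\lambda$ with $\phi'(\lambda)=(1-\omega)D$. By \eqref{dual}, $\lambda\le L/(k\omega D)$.

Define $Q\in\Pf$ by $dQ/dP_\beta=e^G$, where $G=\lambda W'R-\psi_\beta(\lambda W')$. Since $\psi_\beta'\ge0$ on $[0,\infty)$,
\[
\tau(Q)-\tau(P_\beta)=E\{W\psi_\beta'(\lambda W')\}\ge\phi'(\lambda)=(1-\omega)D .
\]
The first inequality in \eqref{dual} gives
\[
E_QG=\lambda\phi'(\lambda)-\phi(\lambda)\le(1-\omega)L/k .
\]
Moreover $G\le\lambda k\rho\le H$, where $H=L\rho/(\omega D)$. The inequality $y^2e^y\le(2+y_+)(ye^y-e^y+1)$ holds for all real $y$. Integrating it under $P_\beta$ gives $E_QG^2\le(2+H)E_QG$. By Chebyshev's inequality,
\[
Q^k\Big\{\sum_iG_i>(1-\omega/2)L\Big\}\le\frac{4(2+H)}{\omega^2L}.
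\]
Let $F$ be the event $|\tilde\tau-\tau(P_\beta)|>\omega D$. The risk constraint gives $P_\beta^k(F)\le K'v/(k\omega^2D^2)$. If $M\ge3$, then $D\ge\rho$, so $v/(kD^2)\le1/(e^L-e)$. Changing measure,
\[
Q^k(F)\le\frac8{\omega^2L}+\frac{4\rho}{\omega^3D}+\frac{K'e^{(1-\omega/2)L}}{\omega^2(e^L-e)}.
\]
If $\Delta\ge M\rho$, then $D\ge(M-2)\rho$, and $L\ge M^2/4$ by \eqref{sqrtL}. The right side therefore tends to zero as $M\to\infty$, at a rate depending only on $K'$ and $\omega$. Outside $F$, $|\tilde\tau-\tau(Q)|\ge(1-2\omega)D$. Taking $\omega$ small and then $M$ large completes the proof. $\square$

\subsection*{Proof of Proposition 3}

Under \eqref{S}, $k^{-1/2}\le C\rho$. By \eqref{reg} and Proposition 1, $\hat\tau$ satisfies the constraint, and its error on $\Pf$ is at most $\Delta+C\rho$. Proposition 2 supplies the matching lower bounds, including the constant when $\Delta/\rho\to\infty$.

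(a) For these effects $|u_j|\le C/N$, so Lemma 1(i) gives $\psi_\beta(z)\le Cz^2/N$. Taking $\lambda=L/(k\rho)$ in \eqref{Delta},
\[
\Delta\le\rho+E\min\Big\{W,\ \frac{CL}N\,\frac{W^2}{k\rho}\Big\}.
\]
Since $W\le2e^{KN}$, the event $W\ge e^{L/2}$ implies $L/N\le C$. By \eqref{rho}, this event contributes at most $C\rho$ to the expectation. Its complement contributes at most
\[
\frac{CLe^{L/2}EW}{k\rho}\le\frac{Ce^L}{k\rho}\le\frac{C(e+k\rho^2)}{k\rho}\le C\rho .
\]
Hence $\Delta\le C\rho$.

(b) We first show that $\psi_\beta(z)\asymp\min(z^2/n,|z|)$. The upper bound follows from Lemma 1(i). For the lower bound, the centered block sum $Z_J$ satisfies $zZ_J\ge y:=\epsilon|z|u_J$ with probability at least $\epsilon$. Therefore
\[
\log Ee^{zZ_J}=\log\{1+E(e^{zZ_J}-1-zZ_J)\}\ge\log\{1+\epsilon(e^y-1-y)\}\ge C^{-1}\min(y^2,y).
\]
At least $n/(2K)$ blocks have $u_J\ge1/(2n)$, and summing over these gives the lower bound.

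Replacing $\lambda$ by $n\lambda$ in \eqref{Delta} now gives, with $k'=kn/t$,
\begin{equation}\label{blocks}
\Delta_\beta(t)\asymp\inf_{\lambda>0}\Big\{\frac1{k'\lambda}+E\min(W,\lambda W^2)\Big\}\asymp\rho_{k'} .
\end{equation}
The last step holds because the two terms are monotone in opposite directions, and both equal $\rho_{k'}$ at $\lambda=1/(k'\rho_{k'})$. Since $\rho_{k'}$ is nonincreasing in $k'$, part (b) follows on taking $t=L$.

(c) The bounds $W^2/t-W^3/t^2\le\min(W,W^2/t)\le W^2/t$ and the moment assumption give $k\rho^2\sim EW^2$. Let $S=E\{W^2\psi_\beta''(0)\}$. Since $\epsilon/2\le\psi_\beta''(0)\le1/4$, we have $S\asymp EW^2$. Put $\lambda_0=\{2L/(kS)\}^{1/2}$. Since $|\psi_\beta'''|\le1$,
\[
E\psi_\beta(\pm\lambda W)/\lambda=\{1+o(1)\}\lambda S/2
\]
uniformly in $\beta$ and $\lambda\le4\lambda_0$. On this range the infimum in \eqref{Delta} is $\{1+o(1)\}\lambda_0S$. For larger $\lambda$, convexity shows that the objective is at least $\{2+o(1)\}\lambda_0S$. Thus $\Delta_\beta(L)^2\sim2LS/k$ uniformly in $\beta$. In particular $\Delta/\rho\to\infty$, so $\mathcal R\sim\Delta$. $\square$

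\subsection*{Proof of Proposition 4}

(a) Repeat the construction of $Q$ above with $W'=W$, with $1$ in place of $L$, and with $D=\Delta_\beta(1)$ and $\omega=1/2$. The two values of $\tau$ differ by at least $D/2$, and the divergence between the samples is at most $1/2$. Their total variation distance is therefore at most $1/2$. Under $P_\beta$, the interval covers both values with probability at least $0.95+0.45-1=0.4$. The last claim is \eqref{blocks} with $n=t=1$.

(b) Let $T(r)=E\min\{W,W^2/(kr)\}$. Let $\hat T(r)$ be the right side of the equation defining $\hat\rho$, evaluated at $r$. With the true $f$ plugged in, $\hat T(r)$ is an average of independent variables in $[0,2]$ with mean $T(r)$, so its variance is at most $2T(r)/k$. Using the fitted $f$ changes it by a factor $1+o_p(1)$. Since $k\rho\to\infty$, it follows that $\hat T(r)/T(r)\to1$ in probability at $r=(1\pm\eta)\rho$, for each fixed $0<\eta<1$. Both functions are nonincreasing and $T(\rho)=\rho$, so $\hat\rho/\rho\to1$ in probability.

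In \eqref{cap}, the first term on the right has $L^2$ norm at most $5\rho$, and the others are $o_p(\rho)$. Chebyshev's inequality completes the proof, since $(5/23)^2<0.05$. $\square$

\subsection*{Proof of Proposition 5}

For the direct effect, $q(a)\asymp\pi(a;\alpha)$. Hence $E\{W\varphi(W)\}\asymp E_\alpha\varphi(W)$ for every $\varphi\ge0$. In particular,
\begin{equation}\label{fix}
\rho\asymp E_\alpha\min\{1,W/(k\rho)\},\qquad EW^2\asymp E_\alpha W .
\end{equation}
Write $p_b(a|x)=\prod_jp_b(a_j|x_j)$, so that $|\partial_b\log p_b(a|x)|\le N$. Integrating the random intercept over $[b,b+1/N]$ gives
\[
(C_bN)^{-1}p_b(a|x)\le f(a|x)\le\sup_{b'}p_{b'}(a|x)
\]
for every fixed $b$, where $C_b$ may depend on $b$. Taking $b=0$ shows that $f\ge e^{-CN}$. With $\bar D_b$ denoting the average of $D_b$ over the group,
\begin{equation}\label{Wb}
N\inf_{b'}\bar D_{b'}-C\le\log W\le N\bar D_b+\log N+C_b .
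\end{equation}

The functions $b\mapsto\bar D_b$ are convex. Pointwise convergence in probability of convex functions, to a limit with a unique minimizer, implies convergence of their infima. Thus, under $\Pr_\alpha$, $\inf_b\bar D_b\to\kappa$ in probability as $N\to\infty$. By \eqref{fix} and \eqref{Wb}, for any $\kappa'<\kappa$ and all large $N$,
\[
\rho\ge C^{-1}\min(1,\ e^{\kappa'N/2}k^{-1/2}).
\]
This proves (c). For bounded $N$ we have $\rho\ge k^{-1/2}$, so $\min(1,N^2k^{-1/2})\le C\rho$ for all $N$.

Next, $|\partial_{\gamma_1}\log f|\le CN$. Gaussian integration by parts gives $\partial_\sigma f=\sigma E_b\,\partial_b^2p_b$, and $|\partial_b^2p_b|\le N^2p_b$. Hence $\delta_f\le\min(1,CN^2|\hat\gamma-\gamma|)$, which proves (a).

For (b), Jensen's inequality gives $\Lambda(\theta,b)\ge\theta E_\alpha D_b\ge\theta\kappa$, so $h<1/2$. Since $\xi\kappa<1$, small values of $\theta$ show that $h>0$. As $E_\alpha D_b\to\infty$ when $|b|\to\infty$, the maximum defining $h$ is attained at some $\theta>0$ and finite $b$. Write $\Lambda=\Lambda(\theta,b)$. Using $\min(1,y)\le y^\theta$ in \eqref{fix}, together with \eqref{Wb}, gives
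\[
\rho\le C_bN(k\rho)^{-\theta}e^{N\Lambda},\qquad\text{so}\qquad \rho\le k^{-h+o(1)}.
\]

For the reverse inequality, let $\nu$ be the law of one individual with density $e^{\theta D_b-\Lambda}$ relative to $\Pr_\alpha$. Put $z=E_\nu D_b=\partial_\theta\Lambda$. Since $b$ minimizes $\Lambda(\theta,\cdot)$, we have $E_\nu\partial_bD_b=0$, so $b$ also minimizes $b'\mapsto E_\nu D_{b'}$. Under $\nu$, both $\bar D_b$ and $\inf_{b'}\bar D_{b'}$ therefore tend to $z$ in probability. Changing measure and using \eqref{Wb},
\begin{equation}\label{ld}
\Pr\nolimits_\alpha\{\log W\ge Nz-o(N)\}\ge\exp\{-N(\theta z-\Lambda)-o(N)\}.
\end{equation}
The first-order condition in $\theta$ gives $\xi z=1-h$ if $\theta<1$, and $\xi z\le1-h$ if $\theta=1$. In both cases $\min(0,\xi z-1+h)=\theta(\xi z-1+h)$. Combining \eqref{fix}, \eqref{ld} and $k\rho\le k^{1-h+o(1)}$,
\[
\rho\ge k^{-\xi(\theta z-\Lambda)+\theta(\xi z-1+h)-o(1)}=k^{-h-o(1)}.
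\]
The formula for $EW^2$ follows from \eqref{fix}, \eqref{Wb} and \eqref{ld}, applied with $\theta=1$ and $b$ minimizing $\Lambda(1,\cdot)$.

Finally, $\rho\to0$, so $k^{-1}\sum_iw_i\to2$ in probability by Lemma 2. For each fixed $t$, $E\{W1(W\le t)\}\le C\Pr_\alpha(W\le t)\to0$. Therefore
\[
\frac1k\sum_iw_i^2\ge t\Big\{\frac1k\sum_iw_i-\frac1k\sum_iW_i1(W_i\le t)-\frac tk\Big\}=2t-o_p(1).
\]
Since $t$ is arbitrary and $\delta_f\to0$ in probability, $\hat V\to\infty$ in probability. $\square$

\end{document}
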